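\documentclass[11pt]{article}
\usepackage{amsmath}
\def\cF{{\cal F}}
\def\cA{{\cal A}}
\def\tm{\widetilde m}
\def\Imag{\mathop{\rm Im}}
\def\av#1{\langle #1\rangle}
\def\ecm{\,e\,{\rm cm}}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\LARGE\bf Fermion Dipole Moments at Fourth Order\\[4pt]
in Explicit $R$-parity Violation}
\vskip 25pt
Abstract
\end{center}

\begin{quotation}
\noindent
We calculate the two-loop contributions to lepton and quark electric dipole
moments (edms) that contain four trilinear $R$-parity violating couplings.
Only an order of magnitude estimate of these has been available. We show that
they come from a single supergraph, which we reduce to a one-dimensional
integral for arbitrary sfermion masses and evaluate in closed form for equal
masses. It contains no logarithm of a light fermion mass, and for equal masses
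and vanishing $A$-terms it is about twenty times smaller than the estimate.
With these terms the electron edm depends on all six physical phases of the
$LLE^c$ couplings, instead of two. The same products of couplings also
generate a $CP$ odd electron--nucleon interaction at one loop, with no quark
mass suppression. For 1~TeV sfermions the HfF$^+$ limit then bounds the
imaginary parts of these products at between $7\times10^{-8}$ and
$9\times10^{-4}$.
\end{quotation}

\section{Introduction}

The electron edm is one of the sharpest probes of $CP$ violation beyond the
Standard Model. The limit from HfF$^+$ is $|d_e|<4.1\times10^{-30}\ecm$ at
90\% confidence~\cite{jila}, which reaches two-loop effects of particles well
above a TeV. Supersymmetric models with broken $R$-parity are a natural target,
because they contain many complex couplings.

We consider the lepton number violating superpotential
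$\frac12\lambda_{ijk}L_iL_jE^c_k+\lambda'_{ijk}L_iQ_jD^c_k$, or
\begin{equation}
W=\lambda_{ijk}\,\nu_ie_je^c_k+\lambda'_{ijk}\,(\nu_id_j-e_iu_j)\,d^c_k ,
\qquad \lambda_{ijk}=-\lambda_{jik}.
\label{W}
\end{equation}
The couplings are defined at the superpartner scale $\tm$, in the basis where
the charged lepton and down quark masses are diagonal and positive. We take
the sfermion masses to be flavour diagonal in this basis, omit bilinear terms,
and work to leading order in the ratio of the weak scale to $\tm$.

Godbole, Pakvasa, Rindani and Tata~\cite{gprt} showed that a lepton or down
quark dipole moment requires at least one charged lepton or down-type Yukawa
coupling, and that Eq.~(\ref{W}) gives no edm at one loop. They estimated the
two-loop terms of second order in $\lambda$ and $\lambda'$. Those terms have
since been studied in detail~\cite{ccfk,yam,adsx}, as has the
electron--nucleon interaction at the same order~\cite{herczeg,yamen}.

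There are also two-loop terms of fourth order. Abel, Dedes and
Dreiner~\cite{add}, who found the absence of one-loop edms independently,
identified the leptonic product of couplings. They wrote down the integrand of
one diagram and estimated
\begin{equation}
d_e\sim\frac{e\,m}{(16\pi^2)^2\,\tm^2}
\Big(\alpha_0+\alpha_1\ln\frac{m^2}{\tm^2}\Big)
\Imag(\lambda\lambda\lambda^*\lambda^*),
\label{est}
\end{equation}
where $m$ is an internal lepton mass and $\alpha_{0,1}$ are undetermined
constants of order 1--10. The recent analysis of Altmannshofer, Dev, Soni and
Xu~\cite{adsx} lists the fourth-order terms as a separate part of the two-loop
result, and notes that no calculation of them is known.

In this note we supply the calculation. The general result is
Eq.~(\ref{main}). For equal sfermion masses and vanishing $A$-terms it gives
\begin{equation}
\alpha_1=0,\qquad
|\alpha_0|=\frac{\pi^2}{18}+\frac32\,\omega-\frac53=0.0536,
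\end{equation}
where $\omega=\sum_{n\ge0}[(3n+1)^{-2}-(3n+2)^{-2}]=0.781302$. We also find
that molecular experiments feel the semileptonic products already at one loop,
through Eq.~(\ref{box}). For the down quark this effect exceeds the two-loop
dipole by five orders of magnitude.

Let $\psi_1$ and $\psi_2$ be the left-handed fields that make up a Dirac
fermion $f$, for example $e$ and $e^c$, and let $q=-Q_f$ be the charge of
$\psi_2$. We write the dipole operator as
\begin{equation}
{\cal L}=-c\,\psi_1\cF\psi_2+{\rm h.c.}
=-\tfrac e2\,\bar f\sigma^{\mu\nu}F_{\mu\nu}(cP_L+c^*P_R)f,
\qquad d_f=-e\Imag c ,
\label{cdef}
\end{equation}
where $e>0$, and $\cF=e\,\vec\sigma\cdot\vec B$ in a magnetic field. Terms
proportional to the mass of $f$ itself are dropped throughout.

\section{Selection rules at fourth order}

If the auxiliary fields are kept, every superpotential or $A$-term vertex is
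cubic, and is either holomorphic or antiholomorphic. An $\ell$-loop graph whose
external legs are $\psi_1$, $\psi_2$, a photon and a Higgs field contains
$2\ell+2$ powers of couplings. One belongs to the photon, and by the rule of
Ref.~\cite{gprt} another is a lepton or down-type Yukawa coupling. Four
$R$-parity violating couplings therefore first appear at two loops, and there
they leave no room for any further coupling.

With only one Yukawa vertex there can be no internal Higgs line. That vertex is
thus a mass insertion, and every internal line joins a holomorphic to an
antiholomorphic vertex. Lepton number requires two vertices of each kind from
Eq.~(\ref{W}). Counting legs then shows that the mass insertion is holomorphic
and that there are six internal lines.

Suppose a line disconnects the graph when it is cut. It either carries one of
the external fermions, or ends on a vertex with an external fermion. In neither
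case can it be an auxiliary field, so the graph is an external line correction
or a sneutrino tadpole. These are absorbed by using physical masses and the
basis in which the sneutrinos have no vacuum expectation value. Any dipole
that they leave is proportional to the external mass.

In the remaining graphs each of the three holomorphic vertices has at least two
internal lines, and hence exactly two. These two lines must end on different
antiholomorphic vertices, since otherwise the third line of the common vertex
would disconnect the graph. This leaves only Fig.~\ref{fig}. The same graph
gives the finite two-loop correction to the superpotential of the massless
Wess--Zumino model~\cite{west}.

\begin{figure}[htb]
\begin{center}
\begin{picture}(220,100)(-50,-10)
\put(-35,40){\line(1,0){35}} \put(120,40){\line(1,0){35}}
\put(0,40){\line(3,2){60}} \put(0,40){\line(3,-2){60}}
\put(120,40){\line(-3,2){60}} \put(120,40){\line(-3,-2){60}}
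\put(60,0){\line(0,1){80}} \put(60,40){\makebox(0,0){$\times$}}
\put(-50,38){$\psi_1$} \put(159,38){$\psi_2$}
\put(-5,45){1} \put(120,45){2} \put(67,37){3}
\put(56,84){$A$} \put(56,-11){$B$}
\end{picture}
\caption{The only irreducible two-loop supergraph. Vertices 1, 2 and the mass
insertion 3 are holomorphic, and $A$, $B$ are antiholomorphic. The photon is
attached in all possible ways.}
\label{fig}
\end{center}
\end{figure}

We name each line by its ends. Vertices 1 and 2 each emit one fermion and one
scalar, which gives four component diagrams.
\begin{itemize}
\item In the two {\em parallel} diagrams both fermions end on the same vertex.
The central line is then a scalar, and the other vertex is a quartic $F$-term
or an $A$-term.
\item In the two {\em crossed} diagrams the fermions end on different
vertices. The central line is then a fermion with a chirality flip. The diagram
of Ref.~\cite{add} is of this kind.
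\end{itemize}

\begin{table}[htb]
\begin{center}
\caption{The superfields on the six lines, the product $Y$ of couplings and the
colour factor $n_c$. All flavour indices are summed. The inserted mass $m$ is
that of line $3B$.}
\label{tab}
\bigskip
\begin{tabular}{|c|c|cccccc|c|c|}
\hline
Class & $f$ & $1A$ & $1B$ & $2A$ & $2B$ & $3A$ & $3B$ & $Y$ & $n_c$\\
\hline
I & $e$ & $\nu_k$ & $e^c_l$ & $e_i$ & $\nu_j$ & $e^c_n$ & $e_n$ &
$\lambda_{k1l}\lambda_{ji1}\lambda^*_{kin}\lambda^*_{jnl}$ & 1\\
II & $e$ & $u_k$ & $d^c_l$ & $e_i$ & $\nu_j$ & $d^c_n$ & $d_n$ &
$\lambda'_{1kl}\lambda_{ji1}\lambda'^*_{ikn}\lambda'^*_{jnl}$ & 3\\
III & $d$ & $\nu_i$ & $d^c_l$ & $d_k$ & $\nu_j$ & $d^c_n$ & $d_n$ &
$\lambda'_{i1l}\lambda'_{jk1}\lambda'^*_{ikn}\lambda'^*_{jnl}$ & 1\\
IV & $d$ & $\nu_i$ & $d^c_l$ & $e_j$ & $u_k$ & $e^c_n$ & $e_n$ &
$\lambda'_{i1l}\lambda'_{jk1}\lambda^*_{ijn}\lambda'^*_{nkl}$ & 1\\
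\hline
\end{tabular}
\end{center}
\end{table}

\noindent\underline{Leptonic moments}:
Vertex 2 emits $(e,\nu)$, and vertex 1 emits either $(\nu,e^c)$ or $(u,d^c)$.
Each of $A$ and $B$ must reproduce a term of Eq.~(\ref{W}), and this fixes all
the lines. The result is classes I and II of Table~\ref{tab}.

\noindent\underline{Down-type quark moments}:
Vertex 1 emits $(\nu,d^c)$, and vertex 2 emits either $(d,\nu)$ or $(e,u)$.
This gives classes III and IV. For heavier leptons or quarks one changes the
external flavour index 1.

\noindent\underline{Up-type quark moments}:
Eq.~(\ref{W}) does not contain $u^c$, so there is no contribution. For the same
reason the inserted mass is never $m_t$.

\section{Evaluation of the diagrams}

We work in Euclidean space, to first order in a constant field, with
$D_\mu=\partial_\mu-iq_\psi A_\mu$ on a field of charge $q_\psi$. Our
conventions are $\sigma_\mu\bar\sigma_\nu=\delta_{\mu\nu}+\sigma_{\mu\nu}$ and
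$\cF=-\frac i2\sigma_{\mu\nu}F_{\mu\nu}$. The external fields obey
\begin{equation}
\bar\sigma\cdot D\psi=0,\qquad D^2\psi=-q_\psi\cF\psi .
\label{eom}
\end{equation}
The operator $\psi_1\cF\psi_2$ involves only the self-dual part of the field.
We may therefore take $\bar\sigma_{\mu\nu}F_{\mu\nu}=0$, which implies
\begin{equation}
\bar\sigma_\mu F_{\mu\nu}r_\nu=-\tfrac i2\,\bar r\,\cF,\qquad
\bar r\equiv\bar\sigma\cdot r .
\label{sd}
\end{equation}
In such a field the squared Dirac operator on dotted spinors has no spin term,
so fermion propagators are given by the scalar propagator
$\Delta$~\cite{bccl}. A fermion line leaving vertex 1 or 2 is
$\sigma\cdot D\Delta$, with the derivative acting at that vertex. The central
fermion line has two dotted ends and is simply $m\Delta$.

We use the Fock--Schwinger gauge~\cite{nsvz},
$A_\mu=-\frac12F_{\mu\nu}\xi_\nu$, where $\xi$ is measured from a chosen
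centre. To first order, the propagator for charge $q'$ between $\xi$ and $\xi'$
is the free one times $\exp(-\frac i2q'\,\xi_\mu F_{\mu\nu}\xi'_\nu)$. For
squared mass $s$ the free propagator is
\begin{equation}
\Delta_s(r)=\int_0^\infty\! dT\,e^{-sT}H_T(r)
=\frac{\kappa(\sqrt s\,r)}{4\pi^2r^2},
\qquad \kappa(\rho)=\rho K_1(\rho),
\end{equation}
with $H_T=(4\pi T)^{-2}e^{-r^2/4T}$. Bessel's equation gives
\begin{equation}
r^2\Delta_s=4s\,\partial_s^2\Delta_s .
\label{bessel}
\end{equation}

\noindent\underline{One external vertex}:
Consider a vertex that emits a massless fermion of charge $q_f$, ending at
$x_f$, and a scalar of mass $M$ and charge $q_s$, ending at $x_s$. Charge
conservation is $q_\psi+q_f+q_s=0$. The vertex and its two lines give
\begin{equation}
\chi=\int d^4x\,[D_\mu\Delta_0(x,x_f)]\,\Delta_{M^2}(x,x_s)\,
\bar\sigma_\mu\psi(x).
\end{equation}
Let the proper times of the scalar and the fermion be $uT$ and $\bar uT$, with
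$\bar u=1-u$. Put $r=x_f-x_s$. The two heat kernels combine into $H_T(r)$ times
a Gaussian in $x$ centred at $x_u=x_s+ur$. We centre the gauge there and set
$x=x_u+\xi$. Then
\begin{align}
\chi={}&\int_0^1\!du\int_0^\infty\! T\,dT\,e^{-uTM^2}H_T(r)\,
\Big\langle e^{\frac i2(uq_s-\bar uq_f)\,\xi Fr}\nonumber\\
&\times\Big[\frac{(\bar ur-\xi)_\mu}{2\bar uT}
+\frac i2q_fF_{\mu\nu}(\xi-\bar ur)_\nu\Big]\bar\sigma_\mu\,\psi(x_u+\xi)
\Big\rangle_\xi ,
\end{align}
where the Gaussian average has $\av{\xi_\mu\xi_\nu}=2u\bar uT\delta_{\mu\nu}$.

We keep terms with up to two derivatives of $\psi$ or one power of $F$, and use
Eqs.~(\ref{eom}) and (\ref{sd}). The terms in the square bracket proportional
to $r_\mu$, $\xi_\mu$ and $F_{\mu\nu}$ give, respectively,
\[
\frac{\bar r}{2T}(1-u\bar uTq_\psi\cF)\psi,\qquad
-\frac u4(uq_s-\bar uq_f)\,\bar r\cF\psi,\qquad
-\frac{\bar u}4q_f\,\bar r\cF\psi .
\]
Their sum is $\frac{\bar r}{2T}(1-\frac T2\beta\cF)\psi(x_u)$, where
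\begin{equation}
\beta=2u\bar u\,q_\psi+u^2q_s+\bar u^2q_f
=\frac d{du}\big[u\bar u\,(uq_\psi+q_f)\big].
\end{equation}
The extra factor $T$ acts as $-\partial_s$ on $\Delta_s$ at $s=uM^2$.
Integrating by parts in $u$ and using Eq.~(\ref{bessel}), we obtain
\begin{equation}
\chi=\frac{\bar r}2\int_0^1\!du\,\Delta_{uM^2}(r)
\Big[1-\frac{r^2}8\,\bar u\,(uq_\psi+q_f)\,\cF\Big]\psi(x_u).
\label{arm}
\end{equation}
In a general gauge this is multiplied by straight Wilson lines from $x_u$ to
$x_f$ and $x_s$.

There is an independent check. As a function of $x_f$, $\chi$ must satisfy the
Dirac equation $\sigma\cdot D\chi=\Delta_{M^2}\psi(x_f)$. At order $\cF$ this
reduces to $u\beta'-\beta+3u^2q_\psi+q_f=0$ and $\beta(1)+q_\psi+q_f=0$, and
both hold.

\noindent\underline{The full graph}:
Each diagram is the contraction of two such functions, with Feynman parameters
$u,w$ and scalar masses $M_1,M_2$, times the central propagator of mass $M_3$.
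For a crossed diagram $M_3=0$.

We fix the sign and normalization from the term $-\delta m\,\psi_1\psi_2$ at
zero field. Eliminating internal fermions with a field dependent mass matrix
${\cal M}$ gives the series
${\cal M}-{\cal MM^\dagger M}/\ell^2+{\cal MM^\dagger MM^\dagger M}/\ell^4-\dots$.
A parallel diagram comes from the second term, with a further minus sign from
the quartic scalar vertex. A crossed diagram comes from the third term. Hence
\begin{align}
\delta m&=n_cmY\!\int\!\frac{d^4\ell_1\,d^4\ell_2}{(2\pi)^8}
\frac{\ell_1\cdot\ell_2}{\ell_1^2(\ell_1^2+M_1^2)\,\ell_2^2(\ell_2^2+M_2^2)\,
[(\ell_1\mp\ell_2)^2+M_3^2]}\nonumber\\
&=\pm\frac{n_cmY}4\int d^4r\,r^2\int du\,dw\;
\Delta_{uM_1^2}\Delta_{wM_2^2}\Delta_{M_3^2},
\label{dm}
\end{align}
with the upper sign for parallel and the lower for crossed diagrams. The second
line follows from
$\ell_\mu/[\ell^2(\ell^2+M^2)]=-\frac12\partial_\mu\int du\,(\ell^2+uM^2)^{-1}$.
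If bosons and fermions had equal masses, the sum over the two choices at
vertex 1 would contain $\psi_1\sigma\cdot D(\Delta\Delta)$. This vanishes by
Eq.~(\ref{eom}), as supersymmetry requires~\cite{fr}.

With the field present, all Wilson lines lie on the segment $AB$. They combine
into a single line from $\psi_1$ to $\psi_2$. These fields are separated by
$\delta\,r$, where $\delta=w-u$ for a parallel diagram and $\delta=1-u-w$ for a
crossed one. Expanding $\psi_2$ and averaging over the direction of $r$ gives
the factor $1+\delta^2r^2D^2/8=1-q\,\delta^2r^2\cF/8$.

Let $q'$ and $q''$ be the charges of the fermions emitted at vertices 1 and 2.
Using Eq.~(\ref{arm}) and $(\cF\psi_1)\psi_2=-\psi_1\cF\psi_2$, we find that
$c$ is given by the second line of Eq.~(\ref{dm}) with the additional factor
\begin{equation}
\frac{r^2}8\Big[q'\bar u-q''\bar w-q\,(u\bar u+w\bar w+\delta^2)\Big].
\end{equation}
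The combination $u\bar u+w\bar w+\delta^2$ equals $u\bar w+\bar uw$ for a
parallel diagram and $uw+\bar u\bar w$ for a crossed one. The $u$ and $w$
integrals therefore factorize. Define
\begin{align}
p(\rho)&=\int_0^1\!du\,\kappa(\sqrt u\rho)=\frac4{\rho^2}-2K_2(\rho),
\nonumber\\
a(\rho)&=\int_0^1\!du\,u\,\kappa(\sqrt u\rho)
=\frac{8(p-\kappa)}{\rho^2}-2K_0(\rho),\qquad b=p-a,\\
N_{gg'}&=\int_0^\infty\! r\,dr\;g(M_1r)\,g'(M_2r)\,\kappa(M_3r),
\qquad g,g'\in\{a,b,p\},\nonumber
\end{align}
and
\begin{align}
D_\parallel(q',q'';M_1,M_2,M_3)&=q'N_{bp}-q''N_{pb}-q\,(N_{ab}+N_{ba}),
\nonumber\\
D_\times(q',q'';M_1,M_2)&=\big[q'N_{bp}-q''N_{pb}-q\,(N_{aa}+N_{bb})
\big]_{M_3=0}.
\end{align}
Adding the four diagrams gives our main result,
\begin{equation}
d_f=-\frac{e}{(16\pi^2)^2}\sum n_c\,m\,\Imag\,(Y\Phi),
\label{main}
\end{equation}
\begin{align}
4\Phi={}&D_\parallel(q_{1A},q_{2A};M_{1B},M_{2B},M_{3A})
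+D_\parallel(q_{1B},q_{2B};M_{1A},M_{2A},M_{3B})\nonumber\\
&-D_\times(q_{1A},q_{2B};M_{1B},M_{2A})
-D_\times(q_{1B},q_{2A};M_{1A},M_{2B}).
\label{Phi}
\end{align}
The sum runs over the entries of Table~\ref{tab}, and the subscripts refer to
the charges and sfermion masses of the lines listed there. Colour flows along a
single open line in classes III and IV. The chromoelectric moment therefore
follows on replacing $e$ by $g_s$ and assigning charge $+1$ to $u,d$, charge
$-1$ to $d^c$, and zero to the leptons.

Soft trilinear terms act only on the central scalar line. Let the potential
contain $\cA_B$ times the superpotential term of vertex $B$, and the
left--right mixing term $mX\phi_{3A}\phi_{3B}$, where $X=A_n-\mu^*\tan\beta$.
The central propagator $(\ell^2+M_{3A}^2)^{-1}$ is then multiplied by
$1-\cA_B^*X/(\ell^2+M_{3B}^2)$. The first term of Eq.~(\ref{Phi}), written as a
function of its last mass, becomes
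\begin{equation}
D_\parallel(M_{3A})+\cA_B^*X\,
\frac{D_\parallel(M_{3A})-D_\parallel(M_{3B})}{M_{3A}^2-M_{3B}^2}.
\label{Aterm}
\end{equation}
The second term changes in the same way, with $A\leftrightarrow B$.

The functions $\kappa$, $a$ and $b$ are positive, bounded and decreasing, and
$a$ and $b$ fall at least as $\rho^{-2}$. Every $N_{gg'}$ is thus finite, even
at $M_3=0$. It is bounded by its value at $M_1=M_2=M_{\min}$ and $M_3=0$, where
$M_{\min}$ is the lightest sfermion mass. Keeping the internal fermion masses
would only increase the squared masses in the proper time integrals, and the
massless limit is reached by monotone convergence. Hence there is no logarithm
of a light mass for any spectrum, and $\alpha_1=0$ in Eq.~(\ref{est}).

\noindent\underline{Equal sfermion masses}:
Since $q_{1A}+q_{1B}=q=-(q_{2A}+q_{2B})$, the internal charges now drop out.
Let $\theta=\rho\,d/d\rho$, $h=\theta\kappa=-\rho^2K_0$ and
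$\av g=\int_0^\infty\rho\,d\rho\,g$. For a common soft parameter $\cA$,
Eqs.~(\ref{Phi}) and (\ref{Aterm}) become
\begin{equation}
\Phi=\frac q{\tm^2}\Big(\Phi_0+\Phi_1\frac{\cA^*X}{\tm^2}\Big),\quad
\Phi_0=\tfrac12\av{(\kappa b-a)(b-a)},\quad
\Phi_1=\tfrac14\av{hb(b-a)}.
\label{deg}
\end{equation}

The definitions and Eq.~(\ref{bessel}) give
\begin{gather}
\theta h=2h+\rho^2\kappa,\qquad \theta p=2\kappa-2p,\qquad
\theta a=2\kappa-4a,\nonumber\\
\rho^2p=2h-4\kappa+4,\qquad \rho^2a=2h-8\kappa+8p .
\label{rel}
\end{gather}
Integration by parts gives $\av{\theta(\cdot)}=-2\av{\cdot}$. Applying this to
$gpp$, $gpa$ and $gaa$, for $g=1$, $\kappa$ or $h$, we find
\begin{align}
\av{(2g-\theta g)pp}&=4\av{g\kappa p},\nonumber\\
\av{(4g-\theta g)pa}&=2\av{g\kappa(p+a)},\label{ibp}\\
\av{(6g-\theta g)aa}&=4\av{g\kappa a}.\nonumber
\end{align}
Applying it to $\kappa\kappa p$ and $\kappa\kappa a$ gives
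$\av{h\kappa p}=-\av{\kappa^3}$ and
$\av{h\kappa a}=\av{\kappa\kappa a}-\av{\kappa^3}$.

Four integrals are needed as input. Two follow from the one-loop integral
\[
\av{\kappa(\sqrt u\rho)\kappa(\rho)}=4\int_0^1\frac{v\bar v\,dv}{\bar v+uv}
=4\sum_{j\ge0}\frac{\bar u^j}{(j+2)(j+3)} .
\]
They are $\av{\kappa p}=1$ and $\av{\kappa a}=7-4\zeta$, with $\zeta=\pi^2/6$.

For the other two we use the known moment
$\int_0^\infty\rho K_0^3\,d\rho=\frac34\omega$~\cite{bbbg}. Integrating the
derivatives of $\rho^2K_0^3$, $\rho^3K_1^3$, $\rho^3K_0^2K_1$, $\rho^4K_0^3$
and $\rho^4K_0K_1^2$ gives, in turn,
\begin{gather*}
\int\!\rho^2K_0^2K_1=\tfrac12\omega,\qquad
\int\!\rho^3K_0K_1^2=\tfrac13,\qquad
\int\!\rho^3K_0^3=\omega-\tfrac23,\\
\int\!\rho^4K_0^2K_1=\tfrac43\omega-\tfrac89,\qquad
\av{\kappa^3}=\int\!\rho^4K_1^3=\tfrac{22}9-\tfrac83\omega .
\end{gather*}
Next, $\rho^2a=2h-4\theta p$ and an integration by parts give
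$\av{\kappa\kappa a}=\frac{10}3-8\int\rho^2K_0K_1p\,d\rho$. Since
\[
\rho^2K_0K_1p=\frac d{d\rho}\big[2K_0^2(\kappa-1)\big]
+2\rho K_0^3-2\rho^2K_0^2K_1,
\]
the last integral is $\omega/2$, and $\av{\kappa\kappa a}=\frac{10}3-4\omega$.

The rest is linear algebra. The first of Eqs.~(\ref{ibp}) with $g=h$ gives
$\av{\kappa\kappa p}=4\omega-\frac83$. Evaluating $\av{\rho^2\kappa pa}$ in two
ways with the second line of Eq.~(\ref{rel}) gives $\av{\kappa pp}$. The other
cases of Eq.~(\ref{ibp}) then determine the remaining entries of
\begin{equation}
\begin{array}{c|ccc}
g&\av{gpp}&\av{gpa}&\av{gaa}\\ \hline
1&2&4-2\zeta&\frac{14}3-\frac83\zeta\\[2pt]
\kappa&5\omega-2\zeta&2+2\omega-2\zeta&2-\omega-\frac23\zeta\\[2pt]
h&\frac{32}3-6\omega-4\zeta&\frac{20}3+8\omega-8\zeta&
-\frac43+10\omega-4\zeta
\end{array}
\label{moments}
\end{equation}
Substituting $b=p-a$ in Eq.~(\ref{deg}), we obtain
\begin{equation}
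\Phi_0=\frac53-\frac{\pi^2}{18}-\frac32\omega=-0.0536,\qquad
\Phi_1=\frac{\pi^2}2-3-\frac52\omega=-0.0185 .
\label{closed}
\end{equation}
The value of $\Phi_0$ is small because the parallel and crossed diagrams partly
cancel, as do the two crossed diagrams.

\noindent\underline{The electron--quark operator}:
Removing the central line from the crossed diagrams of class II leaves two
one-loop boxes. They generate
${\cal L}=C_n(\bar eP_Le)(\bar d_nP_Rd_n)+{\rm h.c.}$ They are the only
irreducible one-loop graphs for this operator at fourth order, because
holomorphic and antiholomorphic vertices must alternate around a loop. The
reducible graphs only renormalize the masses and couplings in the tree-level
sneutrino exchange of Ref.~\cite{herczeg}.

At zero external momentum, the angular average and a Fierz rearrangement
together give a factor $\frac12$. Each box equals
$-\frac12Y\int d^4\ell\,(2\pi)^{-4}[\ell^2(\ell^2+M_1^2)(\ell^2+M_2^2)]^{-1}$,
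so that
\begin{equation}
C_n=-\frac1{32\pi^2}\sum_{ijkl}Y_{\rm II}
\left[\frac{\ln(M_{1B}^2/M_{2A}^2)}{M_{1B}^2-M_{2A}^2}
+\frac{\ln(M_{1A}^2/M_{2B}^2)}{M_{1A}^2-M_{2B}^2}\right].
\label{box}
\end{equation}
The coefficient of the interaction $(G_F/\sqrt2)\,\bar e\,i\gamma_5e\,\bar NN$
is then
\begin{equation}
C_S=-\frac1{\sqrt2G_F}\sum_n\frac{\sigma_n}{m_{d_n}}\Imag C_n,\qquad
\sigma_n=\langle N|m_{d_n}\bar d_nd_n|N\rangle .
\label{CS}
\end{equation}
The ratio $C_n/m_{d_n}$ does not run in QCD, so the quark mass is taken at
$\tm$. No quark mass multiplies $C_n$. The selection rule of Ref.~\cite{gprt}
therefore does not limit this part of a molecular signal.

\section{Numerical estimates for the electron and neutron}

We begin by asking which phases are probed. The nine $\lambda_{ijk}$ have six
physical phases, since three lepton rephasings preserve the masses. Choose
$\lambda_{133}$, $\lambda_{211}$ and $\lambda_{311}$ to be real. At second
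order $d_e$ contains only $\lambda_{211}\lambda^*_{233}$ and
$\lambda_{311}\lambda^*_{322}$, and so depends on the phases of $\lambda_{233}$
and $\lambda_{322}$. Class I with $m=m_\tau$ contains, once each,
\[
\lambda_{311}\lambda_{211}\lambda^*_{313}\lambda^*_{231},\quad
\lambda_{213}\lambda_{131}\lambda^*_{233}\lambda^*_{133},\quad
\lambda_{312}\lambda_{211}\lambda^*_{313}\lambda^*_{232},\quad
\lambda_{212}\lambda_{211}\lambda^*_{213}\lambda^*_{232}.
\]
These bring in, one at a time, the phases of $\lambda_{231}$, $\lambda_{123}$,
$\lambda_{132}$ and $\lambda_{122}$. Since $\Phi_0\ne0$, the two-loop electron
edm depends on all six.

For equal sfermion masses, Eqs.~(\ref{main}) and (\ref{closed}) give
\begin{equation}
d_e=7.5\times10^{-26}\ecm\,\Big(\frac{1\,{\rm TeV}}{\tm}\Big)^2
\sum\frac{n_cm}{m_\tau}
\Imag\Big[Y\Big(1+0.34\,\frac{\cA^*X}{\tm^2}\Big)\Big].
\label{num}
\end{equation}
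The $A$-term part grows as $\tan\beta$ and can dominate. We set $\cA=0$ in the
bounds below.

For Eq.~(\ref{CS}) we use the representative values $\sigma_{d,s,b}=40$, 45 and
60~MeV, the last from the heavy quark expansion~\cite{svz}. We take
$m_{d,s,b}=2.3$~MeV, 47~MeV and 2.4~GeV at 1~TeV. Then
\begin{equation}
C_S=\big(6.7\times10^{-3},\ 3.7\times10^{-4},\ 1.0\times10^{-5}\big)
\Big(\frac{1\,{\rm TeV}}{\tm}\Big)^2\Imag Y_{\rm II}
\end{equation}
for $n=1,2,3$. In HfF$^+$ a given $C_S$ mimics an edm of magnitude
$0.92\times10^{-20}\,|C_S|\ecm$~\cite{jila}. The box therefore exceeds the
two-loop dipole by factors of about $2\times10^5$ for $n=1$ and 600 for $n=2$.
For $n=3$ it is about 30\% of the dipole, and we take the less favourable
relative sign. Barring cancellations between different terms, the limit of
Ref.~\cite{jila} gives
\begin{align}
|\Imag\lambda_{k1l}\lambda_{ji1}\lambda^*_{kin}\lambda^*_{jnl}|
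&<\Big(\frac{\tm}{1\,{\rm TeV}}\Big)^2\times
\begin{cases}9\times10^{-4}&n=2,\\ 5.4\times10^{-5}&n=3,\end{cases}
\label{b1}\\
|\Imag\lambda'_{1kl}\lambda_{ji1}\lambda'^*_{ikn}\lambda'^*_{jnl}|
&<\Big(\frac{\tm}{1\,{\rm TeV}}\Big)^2\times
\begin{cases}7\times10^{-8}&n=1,\\ 1\times10^{-6}&n=2,\\
2\times10^{-5}&n=3.\end{cases}
\label{b2}
\end{align}
Eq.~(\ref{est}) with $\alpha_0=1$ would make the bounds (\ref{b1}) too strong
by a factor of about twenty, even without its logarithm.

As an example, suppose that only $\lambda_{211}$, $\lambda_{213}$ and
$\lambda_{231}$ are non-zero. They have one physical phase, that of
$Y=\lambda_{211}^2\lambda^*_{213}\lambda^*_{231}$, so every second-order
contribution to $d_e$ vanishes. The same couplings induce $\tau\to3e$ through
the exchange of $\tilde\nu_\mu$, of mass $M$:
\[
\frac{B(\tau\to3e)}{B(\tau\to e\nu\bar\nu)}
=\frac{|\lambda_{211}|^2\,(|\lambda_{213}|^2+|\lambda_{231}|^2)}{32G_F^2M^4}.
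\]
The limit $B(\tau\to3e)<2.5\times10^{-8}$~\cite{belle} then implies
$|Y|<3.1\times10^{-4}(M/1\,{\rm TeV})^4$. For a maximal phase,
Eq.~(\ref{b1}) is six times stronger at 1~TeV, and its advantage grows as
$M^2$. For $|\Imag Y|=1$ the edm requires $\tm$ above about 135~TeV, while the
decay requires only 7.5~TeV.

If the muon slepton doublet is much lighter than the other sleptons, only the
last term of Eq.~(\ref{Phi}) survives in this example. The first row of
Eq.~(\ref{moments}) then gives
\[
M^2\Phi=-\tfrac14\av{pp-2aa}=\frac{11}6-\frac{2\pi^2}9=-0.360,
\]
and the bound becomes $|\Imag Y|<8\times10^{-6}(M/1\,{\rm TeV})^2$.

For the down quark, class III with $m=m_b$ gives
$|d_d|=3.4\times10^{-26}\,|\Imag Y|\ecm$ at $\tm=1$~TeV, and class IV is
somewhat smaller. The neutron limit $1.8\times10^{-26}\ecm$~\cite{nedm} thus
constrains these products only at the level of a few tenths or more. The
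neutron estimate of Ref.~\cite{add} is far more restrictive, partly because it
is normalized to $m_t$, which cannot occur.

Eqs.~(\ref{main}) and (\ref{box}) are complete at their loop order under the
assumptions of Section 1, but the bounds carry the uncertainties of a leading
order calculation. Three-loop terms of order
$(\alpha/\pi)\ln(\tm^2/m_\tau^2)\approx0.03$ in $\tm^2\Phi$ could be an
appreciable fraction of the small number $\Phi_0$. We have also omitted QCD
corrections other than the running of the quark masses. Evolution from a higher
scale would generate further couplings and flavour changing soft masses, and
bilinear terms give edms of their own at one loop~\cite{bilinear}. Such
contributions must be added in any specific model. Finally, neutrino masses and
flavour changing decays constrain pairs of the couplings in Eqs.~(\ref{b1}) and
(\ref{b2}), and for some choices of indices they may be more restrictive. We
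have not surveyed these constraints.

\end{document}
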